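\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{A Short Proof for the Three Smallest Waist Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams showed that an orientable hyperbolic 3-manifold with a cusp of waist size at most $\sqrt[4]{2}$ is the figure-eight knot complement, the $5_2$ knot complement, or the result of (2,1)-surgery on the Whitehead link. We give a short proof that can be checked by hand. Three polynomial identities restrict a complex parameter to seven values, and one Euclidean algorithm then recovers the whole fundamental group in every surviving case. The uniqueness of the manifold of waist size 1 is proved along the way.
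\end{abstract}

\maketitle

\section{Introduction}

In \cite{AdamsI}, Adams defined the waist size of a cusp as the least translation length of a parabolic isometry on the boundary of the maximal cusp. He proved that it is at least 1, with equality only for the figure-eight knot complement. In \cite{AdamsII}, he showed that just two more orientable manifolds have a cusp of waist size at most $\sqrt[4]{2}$. They are the $5_2$ knot complement and the manifold m009 obtained by (2,1)-surgery on one component of the Whitehead link. That paper also lists many uses of the result and applies it to unknotting tunnels. Here we give a new proof of both classifications, which appears as Theorem \ref{main}.

The proof in \cite{AdamsII} covers a region of parameters by horoball inequalities, with one step checked in Mathematica. It refers to \cite{AdamsI} for waist size 1, and it treats each of four further cases by its own labelled cusp diagram, three of them by gluing ideal tetrahedra. We keep three of Adams's inequalities, but write them so that the covering can be read off from the signs of the terms. The case-by-case geometry is replaced by one observation. Whenever a trace does not rule out the parameter at once, a certain horoball is present (Lemma \ref{table}), and this horoball determines the group (Lemma \ref{rigid}). The only facts about particular manifolds that we quote are standard ones: the three manifolds are hyperbolic and distinct, and their groups come from the usual two-bridge presentations.

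Several ingredients are borrowed. The inequalities of Lemma \ref{gap} are the lower $e$-, $y$- and $v$-inequalities of \cite{AdamsII} in another coordinate, and the pairing of horoballs in Lemma \ref{basic}(2) is from \cite{AdamsI}. The polynomials $f_1,f_2,f_3$ are, up to signs, those of Riley \cite{Riley} for the trefoil, the figure-eight knot and $5_2$. Callahan \cite{Callahan} relates waist size to lower left matrix entries, and uses our normal form for $g$ to study J\o rgensen groups. Gabai, Haraway, Meyerhoff, Thurston and Yarmola \cite{GHMTY} test words in such generators by computer to classify cusps of small volume. The descent in Lemma \ref{rigid} is the classical way of generating a Bianchi group, as in \cite{Swan}.

We first fix notation. Let $M=\mathbb{H}^3/\Gamma$, where $\Gamma\subset \mathrm{PSL}_2(\C)$ is discrete and torsion-free. The volume of $M$ may be infinite, and the cusp may have rank one or two. Write
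\[
T_u=\mat{1}{u}{0}{1},\qquad Q_u=\mat{1}{0}{u}{1},\qquad P=T_1,
\]
and let $c(h)$ be the lower left entry of $h$, defined up to sign. Put the cusp at $\infty$. Its stabilizer is a group of translations $\Gamma_\infty=\{T_u: u\in\Lambda\}$, and we conjugate so that $P$ is a shortest one.

An element $h\notin\Gamma_\infty$ takes the horoball above height $\eta$ to a horoball of diameter $1/(\eta|c(h)|^2)$. As in \cite{AdamsII}, the maximal cusp is obtained by lowering $\eta$ until a tangency occurs. (Section 4 shows that a tangency need not be assumed.) Since $P$ has length $1/\eta$ at height $\eta$, the waist size is
\begin{equation}\label{waist}
w=\min\{|c(h)| : h\in\Gamma\setminus\Gamma_\infty\}.
\end{equation}
If $P\in\Gamma$ is not known to be shortest, the right side is still an upper bound for the waist size.

For $h\in\Gamma\setminus\Gamma_\infty$, we call the point $h(\infty)\in\C$ a \emph{center}, and the complex number $c(h)^2$ its \emph{weight}. The center determines $h$ up to right multiplication by $\Gamma_\infty$, so the weight is well defined.

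\begin{lemma}\label{basic}
Let $h,k\in\Gamma\setminus\Gamma_\infty$, and let $p=h(\infty)$ have weight $\kappa$.
\begin{enumerate}
\item Every point of $p+\Lambda$ is a center of weight $\kappa$.
\item The center $h^{-1}(\infty)$ has weight $\kappa$ and does not lie in $p+\Lambda$.
\item $hPh^{-1}=T_p\,Q_{-\kappa}\,T_{-p}$.
\item $|c(h^{-1}k)|=|c(h)|\,|c(k)|\,|h(\infty)-k(\infty)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1), (3) and (4) follow by multiplying matrices. For (2), we have $c(h^{-1})=-c(h)$, and the trace of $T_uh$ is $c(h)(p+u-h^{-1}(\infty))$. If this vanished for some $u\in\Lambda$, then $T_uh\in\Gamma$ would have order two.
\end{proof}

\section{Three Horoball Inequalities}

Suppose that $w\le\sqrt[4]{2}$. Choose $g\in\Gamma$ attaining the minimum in \eqref{waist}, and conjugate by a translation so that $g(\infty)=0$. Then
\begin{equation}\label{g}
g=\mat{0}{-1/\sigma}{\sigma}{d},\qquad |\sigma|=w,\qquad gP^{\pm1}g^{-1}=Q_{\mp\sigma^2}.
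\end{equation}
Choose $z\in\{\sigma^2,-\sigma^2\}$ with $\operatorname{Re}z\ge0$. After replacing $\Gamma$ by its complex conjugate if necessary, $z$ lies in the closed first quadrant. Set $Q=Q_z\in\Gamma$. Applying \eqref{waist} to $Q$ gives $w^2=|z|\ge w$, so
\[
1\le|z|\le\sqrt2 .
\]
With $A=Q^{-1}P$ and $B=QP^{-1}$, we have
\begin{gather*}
A=\mat{1}{1}{-z}{f_1},\qquad AB=\mat{1+z}{-z}{-z^2}{f_2},\\
ABA=\mat{1+z+z^2}{1+z^2}{-z-z^3}{f_3},
\end{gather*}
where
\[
f_1=1-z,\qquad f_2=1-z+z^2,\qquad f_3=1-2z+z^2-z^3 .
\]
The cubic $f_3$ is decreasing on $\R$, and its real root $x$ lies in $(\frac12,1)$. Its other roots $\rho,\bar\rho$ have real part $(1-x)/2>0$ and satisfy $1<|\rho|^2=1/x<2$. We take $\rho$ in the first quadrant. We also write $\theta=(1+i\sqrt7)/2$, so that $\theta^2-\theta+2=0$.

\begin{lemma}\label{gap}
For $j=1,2,3$, either $f_j(z)=0$ or $|f_j(z)|\ge1$.
\end{lemma}

\begin{proof}
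The first column of $hg$ is $\sigma$ times the second column of $h$. So $Ag$, $ABg$ and $ABAg$ have lower left entries $\sigma f_j(z)$, and \eqref{waist} applies.
\end{proof}

\begin{lemma}[Seven parameters]\label{seven}
Let $z$ be a point of the closed first quadrant with $1\le|z|\le\sqrt2$ that satisfies the conclusion of Lemma \ref{gap}. Then $z$ is one of
\[
1,\quad i,\quad i\sqrt2,\quad 1+i,\quad \theta,\quad e^{i\pi/3},\quad \rho .
\]
\end{lemma}

\begin{proof}
If some $f_j(z)$ vanishes, then $z$ is $1$, $e^{i\pi/3}$ or $\rho$. Otherwise put
\[
r=|z|^2\in[1,2],\qquad t=z+\bar z\ge0,\qquad s=r-t .
\]
Expanding with $z^2+\bar z^2=t^2-2r$ and $z^3+\bar z^3=t^3-3rt$ gives
\begin{align*}
|f_1|^2-1&=s,\\
|f_2|^2-1&=t^2-(r+1)t+r(r-1)\\
&=s(s-1)-(2-r)t,\\
|f_3|^2-1&=-t^3+(2r+1)t^2-(r^2-r+2)t+r(r-1)(r-2)\\
&=-t(s-1)(s+2)-(2-r)\bigl(r(r-1)+2t\bigr).
\end{align*}
All three quantities are nonnegative. In particular, $s\ge0$.

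If $s\le1$, neither term in the final expression for $|f_2|^2-1$ is positive, so both vanish. Thus $s\in\{0,1\}$, and $r=2$ or $t=0$. This leaves $(r,t)=(2,2)$, $(2,1)$ or $(1,0)$, that is, $z=1+i$, $\theta$ or $i$.

If $s>1$, the same reasoning applies to $|f_3|^2-1$. Its first term gives $t=0$. Then $r=s>1$, and its second term gives $r=2$. So $z=i\sqrt2$.
\end{proof}

The traces of $A$ and $AB$ are $2-z$ and $2+z^2$. For $z=1$, $i$ or $i\sqrt2$, one of these equals $1$ or $0$, which gives an element of order three or two. Hence only the last four parameters can occur.

\section{Waist Sizes up to $\sqrt[4]{2}$}

We continue with the notation of Section 2. The four remaining parameters have a horoball in the same position.

\begin{lemma}\label{table}
If $z$ is $1+i$, $\theta$, $e^{i\pi/3}$ or $\rho$, then $-2/z$ is a center, and its weight is as in the following table. In particular, the weight is $z$ or $-z$.
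\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
z & h & \text{first column of } h & \text{weight}\\ \hline
1+i & Ag & \sigma\,(1,\,-i) & -\sigma^2\\
\theta & ABg & \sigma\,(-z,\,-1) & \sigma^2\\
e^{i\pi/3} & AB & (1+z,\,-z^2) & -z\\
\rho & ABA & (1+z+z^2,\,-z-z^3) & z
\end{array}
\]
\end{lemma}

\begin{proof}
In each row $h(\infty)=1-2/z$. On clearing denominators, this assertion becomes $(1+i)(1-i)=2$, $z^2-z+2=0$, $f_2(z)=0$ and $f_3(z)=0$, respectively. The weight is the square of the second entry of the column. To simplify it, use $z^3=-1$ in the third row and $z(1+z^2)^2=1-(1+z+z^2)f_3$ in the fourth. Finally, translate by $P^{-1}$.
\end{proof}

\begin{lemma}[Rigidity]\label{rigid}
Suppose that $z\notin\R$ and that $-2/z$ is a center of weight $\pm z$. Then this weight equals $\sigma^2$, and $\Gamma$ is generated by
\[
P,\qquad T_{4/\sigma^2},\qquad g_\sigma=\mat{0}{-1/\sigma}{\sigma}{2/\sigma}.
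\]
In particular, $\Gamma$ is determined by $\sigma^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), $\Gamma$ contains $T_{-2/z}QT_{2/z}$, and hence also
\begin{equation}\label{translation}
Q\cdot T_{-2/z}QT_{2/z}=\mat{1}{0}{z}{1}\mat{-1}{-4/z}{z}{3}=-T_{4/z}.
\end{equation}
So $\Lambda$ contains the lattice $\Lambda_0=\Z+\Z\,\frac4z$. The lattice $L=\Z+\Z\,\frac1z$ is the union of four cosets of $\Lambda_0$, represented by
\[
0=g(\infty),\qquad -2/z,\qquad \pm1/z=Q^{\pm1}(\infty).
\]
These are centers of weights $\sigma^2$, $\pm z$ and $z^2$. Since $|z|\ge1$, every point of $L$ is therefore a center whose weight has modulus at most $|z|^2$.

The lattice $zL=\Z+\Z z$ consists of horizontal rows with spacing 1, and consecutive rows are at most $\sqrt2$ apart. So every point of $\C$ is within $\sqrt{1/4+1/2}=\sqrt3/2$ of $zL$, and hence within $\sqrt3/(2|z|)$ of $L$. By Lemma \ref{basic}(4), for each $k\in\Gamma\setminus\Gamma_\infty$ there is a point $p\in L$ such that
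\begin{equation}\label{descent}
|c(h^{-1}k)|\le\tfrac{\sqrt3}{2}\,|c(k)|\qquad\text{for all }h\in\Gamma\text{ with }h(\infty)=p .
\end{equation}

We use this twice. First, suppose that $k(\infty)$ has weight $\sigma^2$. The left side of \eqref{descent} is then less than $w$, so it is zero, and $k(\infty)=p\in L$. As $z^2\ne\sigma^2$, all centers of weight $\sigma^2$ lie in the two cosets $\Lambda_0$ and $-2/z+\Lambda_0$. But by Lemma \ref{basic}(1) and (2), $\Lambda$ and $g^{-1}(\infty)+\Lambda$ are disjoint sets of such centers, and each is a union of cosets of $\Lambda_0$. Therefore
\[
\Lambda=\Lambda_0,\qquad g^{-1}(\infty)+\Lambda=-2/z+\Lambda .
\]
Thus $-2/z$ has weight $\sigma^2$. The point $-2/\sigma^2=\mp2/z$ lies in this last coset. After multiplying $g$ on the right by an element of $\Gamma_\infty$, we may assume that $g^{-1}(\infty)=-2/\sigma^2$, which says that $g=g_\sigma$.

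Now let $G$ be the group generated by $\Gamma_\infty$ and $g$. It contains $Q$, so $L$ lies in the $G$-orbit of $\infty$, and $h$ in \eqref{descent} can be chosen in $G$. Given $k\in\Gamma$, apply \eqref{descent} repeatedly. After finitely many left multiplications by elements of $G$, the lower left entry has modulus less than $w$, and so we have reached $\Gamma_\infty$. Hence $k\in G$.
\end{proof}

Put $w_1=1$, $w_2=|\rho|^{1/2}$ and $w_3=\sqrt[4]{2}$, so that $w_1<w_2<w_3$. The equation $f_3(w_2^{-4})=0$ gives $w_2^6-w_2^2=1$, so $w_2=1.15096\dots$.

\begin{corollary}\label{atmost}
A waist size that is at most $\sqrt[4]{2}$ equals $w_1$, $w_2$ or $w_3$. Each of these values occurs for at most one manifold, up to isometry.
\end{corollary}

\begin{proof}
By Lemma \ref{rigid}, the last column of the table must equal $\sigma^2$. This excludes $z=1+i$. It gives $\sigma^2=-z$ for $z=e^{i\pi/3}$, and $\sigma^2=z$ for $z=\rho$. For $z=\theta$, the element $Ag_\sigma P^{-1}$ has trace $(2-z+z\sigma^2)/\sigma$. This would vanish if $\sigma^2=z$, so $\sigma^2=-z$. Thus $\sigma^2$ is $-e^{i\pi/3}$, $\rho$ or $-\theta$. Now $w=|\sigma|$, and $\sigma^2$ determines $\Gamma$.
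\end{proof}

It remains to name the manifolds. We use the standard presentations of two-bridge knot and link groups on two meridians $a,b$ (see \cite{Riley} and \cite[Section 4.5]{MR}):
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{lll}
\text{figure-eight knot:} & a\omega=\omega b, & \omega=b^{-1}aba^{-1},\\
\text{knot }5_2\text{:} & a\omega=\omega b, & \omega=bab^{-1}a^{-1}ba,\\
\text{Whitehead link:} & b\omega=\omega b, & \omega=aba^{-1}b^{-1}a^{-1}ba.
\end{array}
\]
For the link, $\omega$ is the word read along the component with meridian $b$, and $\ell=\omega b^{-1}$ is the null-homologous longitude of that component. Surgery with slope $\pm2$ adds the relation $b^{\pm2}\ell=1$. Which sign gives the hyperbolic manifold m009 depends on the choice of mirror image, and the argument below does not need to know it.

\begin{lemma}\label{exist}
The figure-eight knot complement, the $5_2$ knot complement and m009 have waist sizes at most $w_1$, $w_2$ and $w_3$, respectively.
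\end{lemma}

\begin{proof}
Identify each group with its holonomy group, normalized so that $a=P$. The element $b$ does not fix $\infty$, since $a$ and $b$ generate. The formulas for $A$, $AB$ and $ABA$ in Section 2 hold for every $z\in\C$.

For the knots, $b$ is parabolic. After conjugating by a translation, we may write $b=Q_z$ for the figure-eight knot and $b=Q_z^{-1}$ for $5_2$. Then $\omega$ is $AB$ or $ABA$, respectively. The relation $\omega b\omega^{-1}=a$ gives $\omega(0)=\infty$, so $f_2(z)=0$ or $f_3(z)=0$. Hence $|z|=1$ in the first case and $|z|\le|\rho|$ in the second. Since $b=\omega^{-1}P\omega$, Lemma \ref{basic}(3) gives $|c(\omega)|^2=|z|$, and the bounds follow from \eqref{waist}.

For m009, conjugate by a translation so that $b$ has the form of $g$ in \eqref{g}. Then $bab^{-1}=Q_z$ with $z=-\sigma^2\neq0$, and the surgery relation reads
\[
b^{\pm2}=\ell^{-1}=(ba^{-1}b^{-1})\,a\,(bab^{-1})\,a^{-1}=AB .
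\]
Both $b^2$ and $b^{-2}$ have a diagonal entry equal to $-1$. So $1+z$ or $1-z+z^2$ equals $\pm1$, and therefore $z=-2$, $z=1$ or $z^2-z+2=0$. The first two cases give torsion, because $PQ_z$ then has trace $0$ or $A$ has trace $1$. In the third case $|\sigma|^2=|z|=\sqrt2$, and \eqref{waist} gives the bound.
\end{proof}

\begin{thm}[Adams]\label{main}
An orientable hyperbolic 3-manifold has a cusp of waist size at most $\sqrt[4]{2}$ if and only if it is the figure-eight knot complement, the $5_2$ knot complement, or the manifold m009 given by (2,1)-surgery on the Whitehead link. Their waist sizes are $1$, $1.15096\dots$ and $\sqrt[4]{2}$, respectively.
\end{thm}

\begin{proof}
The three manifolds are distinct, since the two knots have different Alexander polynomials and m009 has first homology $\Z\oplus\Z/2$. By Lemma \ref{exist} and Corollary \ref{atmost}, the first has waist size $w_1$, so the second has waist size $w_2$, and so the third has waist size $w_3$. By Corollary \ref{atmost}, there are no others.
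\end{proof}

\section{An Extension}

For a rank one cusp, the largest embedded cusp neighborhood might fail to touch itself. The minimum in \eqref{waist} is then only an infimum. This section is not needed for Theorem \ref{main}, but it shows that such cusps give no further examples.

\begin{corollary}
Suppose that $\Gamma\neq\Gamma_\infty$ and that $w=\inf\{|c(h)|:h\in\Gamma\setminus\Gamma_\infty\}$ is at most $\sqrt[4]{2}$. Then the infimum is attained, so Theorem \ref{main} applies.
\end{corollary}

\begin{proof}
Shimizu's lemma \cite{Shimizu} says that a discrete group containing $P$ has no element with $0<|c(h)|<1$, so $w\ge1$. Take $g_n\in\Gamma$ with $|c(g_n)|\to w$. Normalizing each $g_n$ as in Section 2 gives parameters $z_n$ with $|z_n|=|c(g_n)|^2$, and we may assume that $z_n\to z$. As in Lemma \ref{gap}, $f_j(z_n)$ is zero or has modulus at least $w/|c(g_n)|$. So $z$ is one of the seven values of Lemma \ref{seven}.

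For each value there is a reduced word $V$ in $P$ and $Q$, involving $Q$, whose lower left entry vanishes at $z$. For $z=1,i,i\sqrt2$, take $A^3,(AB)^3,(AB)^2$. For the other four values, the matrix computations in Lemma \ref{table} and \eqref{translation} express $T_{4/z}$ as a word in $P$ and $Q$, because $gPg^{-1}=Q^{\pm1}$. This word involves $Q$ since $4/z\notin\Z$.

Write $V=P^{m_0}Q^{l_1}P^{m_1}\cdots Q^{l_k}P^{m_k}$, with all exponents nonzero except perhaps $m_0$ and $m_k$. Its lower left entry is a polynomial of degree $k$ in the parameter, with leading coefficient $l_1m_1\cdots m_{k-1}l_k$. The values of this polynomial at $z_n$ tend to zero, and each is zero or has modulus at least $w$. So for large $n$ the point $z_n$ is one of its finitely many roots. Hence eventually $z_n=z$ and $|c(g_n)|=w$.
\end{proof}

\end{document}
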